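\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Or}{{\rm O}^+}
\newcommand{\Mp}{{\rm Mp}_2(\mathbb{Z})}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FL}{\mathcal{F}_{L}}
\newcommand{\RL}{\mathcal{R}_{L}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ev}{{\rm ev}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Orthogonal modular varieties of general type]
{A short proof of Ma's finiteness theorem for orthogonal modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

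\begin{abstract}
Ma proved that the modular variety of an integral lattice of signature $(2,n)$, where $n\geq21$ or $n=17$,
is of general type with finitely many exceptions up to scaling, and that no exception has $n\geq108$.
We give a short proof, which lowers $108$ to $40$.
The ramification divisor is covered by the $(-2)$-divisors of a few auxiliary lattices,
and their degrees are controlled by the trivial bound for one Fourier coefficient of an Eisenstein series.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Main results}\label{sec:intro}

Since the work of Tai, Freitag and Mumford on $\mathcal{A}_g$,
arithmetic quotients of large dimension have been expected to be of general type as a rule.
For orthogonal groups this was established by Ma \cite{Ma}.
The aim of this note is to reach his theorem by a shorter route.

For an integral lattice $L$ of signature $(2,n)$, choose a connected component $\D_L$ of
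\[
\{\C\omega\in\mathbb{P}(L_{\C}) \mid (\omega,\omega)=0,\ (\omega,\bar\omega)>0\}.
\]
We write $\Or(L)$ for its stabilizer in ${\rm O}(L)$ and put $\FL=\Or(L)\backslash\D_L$.

\begin{theorem}\label{main}
The integral lattices $L$ of signature $(2,n)$, with $n\geq21$ or $n=17$,
for which $\FL$ fails to be of general type fall into finitely many classes up to scaling.
None of them has $n\geq40$.
\end{theorem}

With $108$ in place of $40$, this is Theorem 1.1 of \cite{Ma}.
Since an arithmetic group preserves some lattice, we also get the following.

\begin{corollary}
If $V$ is a rational quadratic space of signature $(2,n)$ with $n\geq40$,
then $\Gamma\backslash\D_V$ is of general type for every arithmetic subgroup $\Gamma$ of $\Or(V)$.
\end{corollary}

Ma follows a strategy of Gritsenko--Hulek--Sankaran \cite{GHS3}:
a cusp form of low weight takes care of the boundary,
and one has to show that the branch divisor has small volume.
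The second task is the bulk of \cite{Ma}.
There each branch component is measured by the mass formula, and the components are then counted.
This involves Jordan decompositions, $2$-adic densities, spinor genera,
and a separate treatment of split and non-split reflections.
These volume comparisons are still in use, for example in \cite{HM} and \cite{LW}.

We keep the strategy but never measure an individual component.
The total volume of the $(-2)$-divisor of an even lattice is a Fourier coefficient of an Eisenstein series
(Bruinier--K\"uhn \cite{BKuhn}, Kudla \cite{Ku}).
Peterson \cite{Pe}, Barros--Beri--Flapan--Williams \cite{BBFW} and Barros \cite{Ba}
used this formula to bound the branch divisor from below, in order to prove negative Kodaira dimension.
It gives an upper bound as well, because every reflection is a $(-2)$-reflection of a Watson transform of $L$,
and all these transforms have large discriminant group when $L$ does.

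\subsection{Structure of the proof}\label{ssec:outline}

Call an even lattice \textit{minimal} if it is not of the form $L'(t)$ with $L'$ even and $t>1$ an integer.
Up to scaling, every lattice is minimal.
Let $D(L)$ be the exponent of the discriminant group $A_L$, let $\nu(D)$ be the number of positive divisors of $D$, and put
\[
\kappa_l=\frac{(2\pi)^l}{\Gamma(l)}.
\]
Let $\RL\subset\D_L$ be the union of the mirrors of the reflections in $\Or(L)$.
Its degree $\delta(\RL)$ is defined in \S\ref{sec:convention};
it is normalized so that the divisor of a modular form of weight $k$ has degree $k$.
We prove three statements.

\begin{theorem}\label{cusp}
Let $n\geq12$ and let $w$ be the least multiple of $4$ greater than $n/2+7$.
For every $L$ of signature $(2,n)$, the group $\Or(L)$ has a nonzero cusp form of weight $w$.
\end{theorem}

\begin{theorem}\label{branch}
Let $L$ be a minimal even lattice of signature $(2,n)$ with $n\geq5$, and let $D=D(L)$. Then
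\[
\delta(\RL)\ \leq\ \kappa_{n/2+1}\cdot\zeta(n/2-1)\cdot\frac{\nu(D)}{\sqrt{2D}}.
\]
\end{theorem}

\begin{proposition}\label{criterion}
Let $n\geq9$. Suppose that $\Or(L)$ has a nonzero cusp form of weight $n-a$ for an integer $a\geq1$, and that
\begin{equation}\label{eqn:criterion}
\delta(\RL)\cdot(1+1/a)^n<1.
\end{equation}
Then $\FL$ is of general type.
\end{proposition}

Theorem \ref{main} follows from them.
We have $w=16$ for $n=17$, $w=20$ for $n=21,22$, and $w\leq n/2+11<n$ for $n\geq23$.
So $a=n-w\geq1$ in the range of the theorem.
As $\nu(D)/\sqrt{D}\to0$ for $D\to\infty$,
at each fixed $n$ the inequality \eqref{eqn:criterion} holds for all minimal $L$ with $D(L)$ large.
The remaining $L$ have bounded discriminant $|A_L|\leq D(L)^{n+2}$, so they form finitely many isometry classes.
Finally, $\kappa_{n/2+1}$ decays faster than any exponential, so \eqref{eqn:criterion} holds for all $L$ when $n$ is large.
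We check in \S\ref{sec:effective} that $n\geq40$ is enough.

Theorems \ref{cusp} and \ref{branch} are proved in \S\ref{sec:cusp} and \S\ref{sec:branch},
both from the two elementary lemmas of \S\ref{sec:lemmas}.
Theorem \ref{branch} is the new point; it replaces the estimates of \S5, \S6 and \S7.1 of \cite{Ma}.
The cusp form in Theorem \ref{cusp} is Ma's, with a different proof that it is nonzero.
Proposition \ref{criterion}, proved in \S\ref{sec:pluri}, is the dimension count of \cite{GHS3} and \cite[\S4.2]{Ma}.
In its proof a short argument with orders of vanishing replaces the study of toric quotient singularities in the Appendix of \cite{Ma}.

No result of \cite{Ma} is assumed.
We quote Hirzebruch--Mumford proportionality, Nikulin's splitting criterion, the additive lifting,
and the results of \cite{GHS1} away from the $0$-dimensional cusps, all of which are also quoted in \cite{Ma}.
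The only further input is the identity of Bruinier--K\"uhn, which takes the place of the mass formula.

\section{Convention}\label{sec:convention}

Lattices are nondegenerate and integral, $U$ is the hyperbolic plane, and $e(x)=\exp(2\pi ix)$.
We write $L(t)$ for $L$ with its form multiplied by $t$, and $A_L=L^{\vee}/L$.
The \textit{length} of $A_L$ is its minimal number of generators.
The vectors of even norm form an ${\rm O}(L)$-stable sublattice $L^{\ev}$ of index at most $2$.
The chain $L^{\ev}\subset L\subset L^{\vee}\subset(L^{\ev})^{\vee}$ shows that
$A_L$ is a subquotient of $A_{L^{\ev}}$, and that their lengths differ by at most $2$.

Let $L$ have signature $(2,n)$ with $n\geq3$, and let $\Gamma\subset\Or(L)$ have finite index.
The space $M_k(\Gamma)$ of modular forms of weight $k$ consists of the $\Gamma$-invariant holomorphic functions
on the punctured affine cone over $\D_L$ that are homogeneous of degree $-k$.
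The domain, its cusps and the notion of cusp form depend only on $L_{\Q}$ up to positive scaling.
Let $\Omega$ be the Chern form of the Petersson metric on the bundle $\mathcal{O}(-1)$ of weight $1$.
If $-1\in\Gamma$, Hirzebruch--Mumford proportionality (\cite{Mu}, \cite[Proposition 1.2]{GHS2}) gives, for even $k$,
\begin{equation}\label{eqn:HM}
\dim M_k(\Gamma)=v(\Gamma)\frac{k^n}{n!}+O(k^{n-1}),\qquad v(\Gamma)=\int_{\Gamma\backslash\D_L}\Omega^n.
\end{equation}

For $r\in L_{\Q}$ of negative norm, let $\sigma_r$ be the reflection in $r$ and $\D_r=\mathbb{P}(r^{\perp}_{\C})\cap\D_L$ its mirror.
Thus $\RL$ is the reduced union of the $\D_r$ with $\sigma_r(L)=L$.
If $\He$ is a locally finite sum of mirrors, invariant under a neat arithmetic group $\Gamma'$, we put
\[
\delta(\He)=\int_{\Gamma'\backslash\He}\Omega^{n-1}\Big/\int_{\Gamma'\backslash\D_L}\Omega^{n}.
\]
This is independent of $\Gamma'$, additive in $\He$, and nonnegative when $\He$ is effective.

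\section{Two lemmas}\label{sec:lemmas}

\subsection{Watson transform}

For a lattice $L$ and an integer $t\geq1$ we put
\[
L_t=(L\cap tL^{\vee})(1/t).
\]
This classical construction goes back to Watson \cite{Wa}.
The lattice $L_t$ is integral because $(L,tL^{\vee})\subset t\Z$, and ${\rm O}(L)\subset{\rm O}(L_t)$.

\begin{lemma}\label{watson}
Let $D_1\mid\cdots\mid D_N$ be the elementary divisors of a Gram matrix of $L$, where $N={\rm rk}(L)$. Then
\[
A_{L_t}\simeq\bigoplus_{i=1}^{N}\Z/b_i,\qquad b_i=\frac{\lcm(D_i,t)}{\gcd(D_i,t)}.
\]
\end{lemma}

\begin{proof}
Take a basis $(x_i)$ of $L^{\vee}$ such that $(D_ix_i)$ is a basis of $L$.
Then $L_t$ has basis $(\lcm(D_i,t)x_i)$.
Its dual for the scaled form is $t(L\cap tL^{\vee})^{\vee}=tL^{\vee}+L$, which has basis $(\gcd(D_i,t)x_i)$.
\end{proof}

\subsection{Eisenstein series}

Let $M$ be an even lattice of signature $(b^+,b^-)$, and put $s=b^+-b^-$ and $A=A_M$.
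Give $\C[A]$ the orthonormal basis $(\be_x)_{x\in A}$.
The standard generators $T,S$ of $\Mp$ act in the unitary Weil representation $\rho=\rho_M$ by
\[
\rho(T)\be_x=e((x,x)/2)\,\be_x,\qquad
\rho(S)\be_x=\frac{e(-s/8)}{\sqrt{|A|}}\sum_{y\in A}e(-(x,y))\,\be_y.
\]
For $l\in\frac12\Z$ with $l\geq5/2$ and $2l\equiv s \bmod 4$, the Eisenstein series
\[
E_l^M(\tau)=\sum_{\gamma=(g,\phi)\in\langle T,S^2\rangle\backslash\Mp}\phi(\tau)^{-2l}\rho(\gamma)^{-1}\be_0
\]
converges absolutely to a modular form of weight $l$ and type $\rho$, with constant term $\be_0$ (cf.~\cite{BKuss}).
It is ${\rm O}(A)$-invariant, since ${\rm O}(A)$ fixes $\be_0$ and commutes with $\rho(T)$ and $\rho(S)$.
Let $\varepsilon_l(M)$ be its coefficient at $q\be_0$, where $q=e(\tau)$.

\begin{lemma}\label{eisenstein}
Write $cA=\{cx\mid x\in A\}$. Then
\begin{enumerate}
\item $|\varepsilon_l(M)|\leq\kappa_l\sum_{c\geq1}c^{1-l}\,|cA|^{-1/2}$;
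\item $\varepsilon_l(M)=(-1)^{(2l-s)/4}\kappa_l\,|A|^{-1/2}+\theta$, where $|\theta|\leq\kappa_l(\zeta(l-1)-1)<160$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nontrivial cosets are indexed by the lower rows $(c,d)$ of $g$ with $c\geq1$,
where we take for $\phi$ the principal branch of $\sqrt{c\tau+d}$.
Since $\rho(T)\be_0=\be_0$, the number $u(c,d)=\langle\rho(\gamma)^{-1}\be_0,\be_0\rangle$ depends only on $c$ and on $d$ modulo $c$.
The Lipschitz formula
$\sum_{j\in\Z}(\tau+j)^{-l}=e(-l/4)\,\kappa_l\sum_{j\geq1}j^{l-1}q^j$
therefore gives
\begin{equation}\label{eqn:coefficient}
\varepsilon_l(M)=e(-l/4)\,\kappa_l\sum_{c\geq1}c^{-l}\sum_{d\in(\Z/c)^{\times}}u(c,d)\,e(d/c).
\end{equation}

For (1) it suffices to show that $|u(c,d)|\leq|cA|^{-1/2}$.
This is visible in the explicit formulae for $\rho$ (see \cite{St}),
and also follows directly from the action on the Heisenberg group.
For $x,y\in A$ define a unitary operator by $h(x,y)\be_z=e((x,z))\be_{z+y}$.
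Up to scalars, $h$ is a homomorphism on $A\times A$, and
\[
\rho(T)h(x,y)\rho(T)^{-1}=h(x+y,y),\qquad \rho(S)h(x,y)\rho(S)^{-1}=h(-y,x).
\]
Hence $\rho(\gamma)h(x,0)\rho(\gamma)^{-1}$ is a multiple of $h(\alpha x,cx)$, where $\alpha$ is the upper left entry of $g$.
As $h(x,0)$ fixes $\be_0$, the unit vector $\rho(\gamma)\be_0$ is an eigenvector of $h(\alpha x,cx)$ for every $x\in A$.
So its coordinates at all elements of $cA$ have the same absolute value $|u(c,d)|$.
Thus $|cA|\cdot|u(c,d)|^2\leq1$.

For (2), we have $u(1,0)=e(s/8)|A|^{-1/2}$, so the term $c=1$ of \eqref{eqn:coefficient} is the stated main term.
The sum of the other terms has absolute value at most
\[
\kappa_l\sum_{c\geq2}c^{1-l}
=\frac{\pi^l}{\Gamma(l)}\sum_{c\geq2}c\Bigl(\frac2c\Bigr)^{l}
\leq\frac{\pi^l}{\Gamma(l)}\cdot2^{5/2}(\zeta(3/2)-1)<17\cdot9.2<160.
\]
Here $\pi^l/\Gamma(l)$ is less than $13.2,\ 15.6,\ 16.6,\ 16.3$ at $l=5/2,\ 3,\ 7/2,\ 4$ respectively,
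and for $l\geq7/2$ the step from $l$ to $l+1$ multiplies it by $\pi/l<1$.
\end{proof}

\section{Cusp form of low weight}\label{sec:cusp}

In this section we prove Theorem \ref{cusp}, along the lines of \cite[\S3]{Ma}.

\subsection{Choice of lattice}

Consider all integral lattices obtained by positive scaling from ${\rm O}(L)$-stable lattices of full rank in $L_{\Q}$.
Choose one of them, $L'$, with $|A_{L'}|$ as small as possible.
If the $p$-part of $A_{L'}$ has length $l_p$, Lemma \ref{watson} gives
\[
|A_{(L')_p}|=p^{\,n+2-2l_p}\,|A_{L'}|.
\]
So $l_p\leq n/2+1$ for every prime $p$.
Put $M=(L')^{\ev}$.
Then $\Or(L)\subset\Or(M)$, and $A_M$ has length at most $n/2+3\leq n-3$.
An indefinite even lattice splits off $U$ if its rank exceeds the length of its discriminant group by at least $3$
(\cite[Corollary 1.13.5]{Ni}).
Applying this twice, we get $M=U\oplus K$ with $U\subset K$.
It suffices to find a cusp form of weight $w$ for $\Or(M)$.

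\subsection{Proof of Theorem \ref{cusp}}

We use the additive lifting in the following form.

\begin{theorem}[Gritsenko \cite{Gr}, Borcherds {\cite[Theorem 14.3]{Bo}}]\label{lift}
Let $M=U\oplus K$ be an even lattice of signature $(2,n)$ with $n\geq3$, and let $w\geq2$ be an integer.
Let $f=\sum c_x(j)q^j\be_x$ be an ${\rm O}(A_M)$-invariant cusp form of type $\rho_M$ and weight $w-n/2+1$.
Then $\Or(M)$ has a cusp form of weight $w$ whose Fourier coefficient, at the cusp given by $U$,
is $c_{[\lambda]}((\lambda,\lambda)/2)$ at every primitive vector $\lambda$ of $K^{\vee}$ in the positive cone.
\end{theorem}

Borcherds states the invariance under the stabilizer of $f$ in $\Or(M)$, which here is the whole group.
He also gives the Fourier expansion at every $0$-dimensional cusp.
The coefficients at vectors of norm $0$ involve only the numbers $c_x(0)$, so the lift of a cusp form is a cusp form.

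Put $l=w-n/2-5$, so that $l\geq5/2$.
Here $s=2-n$, so $(2l-s)/4=w/2-3$ is odd, while $(2(l+6)-s)/4=w/2$ is even.
With the scalar Eisenstein series $E_6=1-504q-\cdots$, set
\[
f=E_6\cdot E^M_l-E^M_{l+6}.
\]
This is an ${\rm O}(A_M)$-invariant cusp form of weight $w-n/2+1$.
Its coefficient at $q\be_0$ is $c_0(1)=-504+\varepsilon_l(M)-\varepsilon_{l+6}(M)$.
By Lemma \ref{eisenstein} (2),
\[
{\rm Re}\,c_0(1)<-504-(\kappa_l+\kappa_{l+6})|A_M|^{-1/2}+320<0.
\]
A vector of norm $2$ in $U\subset K$ is primitive in $K^{\vee}$, and up to sign it lies in the positive cone.
So $c_0(1)$ is a Fourier coefficient of the lift of $f$, and the lift is nonzero. \qed

\medskip

The next two remarks are not needed for Theorem \ref{main}.

\begin{remark}
In \cite[Lemma 3.7]{Ma} the nonvanishing of $f$ is deduced from the rule $(-1)^{(2l-s)/4}\varepsilon_l(M)\geq0$.
We avoid this rule because it can fail when $A_M$ has large length.
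For $M=2U\oplus2E_8(-1)\oplus2E_8(-2)$ one has $u(c,d)=2^{-8}$ for odd $c$ and $u(c,d)=1$ for even $c$,
and \eqref{eqn:coefficient} gives $\varepsilon_6(M)=6$, whereas the rule predicts $\varepsilon_6(M)\leq0$.
\end{remark}

\begin{remark}
The finiteness also holds for $n=15,16,19,20$.
Take $l=7/2,\,3,\,11/2,\,5$ respectively, and $f=E_4E_l^M-E_{l+4}^M$.
By Lemma \ref{eisenstein} (2), ${\rm Re}\,c_0(1)$ is at least
\[
240-\max(0,\kappa_l-\kappa_{l+4})-\kappa_l(\zeta(l-1)-1)-\kappa_{l+4}(\zeta(l+3)-1),
\]
which exceeds $60$ in all four cases.
The lift has weight $14,14,18,18$ respectively, which is less than $n$.
\end{remark}

\section{Degree of the ramification divisor}\label{sec:branch}

For an even lattice $M$ of signature $(2,n)$, let $\He(M)$ be the reduced union of the mirrors $\D_r$ with $r\in M$ and $(r,r)=-2$.
Its degree is given by a geometric form of Siegel's formula.

\begin{theorem}[Bruinier--K\"uhn {\cite[Proposition 4.8]{BKuhn}}; see also {\cite[Theorem I]{Ku}}]\label{siegel}
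For every even lattice $M$ of signature $(2,n)$ with $n\geq3$,
\[
2\,\delta(\He(M))=-\varepsilon_{n/2+1}(M(-1)).
\]
\end{theorem}

The factor $2$ appears because the Heegner divisor of \cite{BKuhn} counts both $r$ and $-r$.
As a check on the normalization, $\He(II_{2,26})$ is the divisor of Borcherds' form of weight $12$, and $E_{14}=1-24q-\cdots$.

\begin{proof}[Proof of Theorem \ref{branch}]
Let $r\in L$ be a primitive vector of norm $-2t<0$ whose reflection $\sigma_r(v)=v+(v,r)r/t$ preserves $L$.
Since $r$ is primitive, $t$ divides $(v,r)$ for all $v\in L$.
So $r/t\in L^{\vee}$, and its class in $A_L$ has order $t$.
Hence $t\mid D$, and $r$ is a vector of norm $-2$ in $L_t$.
This shows that
\begin{equation}\label{eqn:cover}
\RL\ \leq\ \sum_{t\mid D}\He(L_t^{\ev}).
\end{equation}

Fix $t\mid D$ and apply Lemma \ref{watson}.
The last elementary divisor of $L$ is $D$, so $b_{n+2}=D/t$.
The first one, $D_1$, generates the ideal $(L,L)$.
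By minimality it is divisible neither by $4$ nor by an odd prime, so $D_1\leq2$ and $b_1\geq t/2$.
Thus the discriminant group $A$ of $L_t^{\ev}$ has the subquotient $\Z/b_1\oplus\Z/b_{n+2}$, and for every $c\geq1$
\[
|cA|\ \geq\ \frac{b_1}{c}\cdot\frac{b_{n+2}}{c}\ \geq\ \frac{D}{2c^2}.
\]
Put $k=n/2+1$.
Theorem \ref{siegel} and Lemma \ref{eisenstein} (1) give
\[
\delta(\He(L_t^{\ev}))\ \leq\ \frac{\kappa_k}{2}\sum_{c\geq1}c^{1-k}\cdot c\sqrt{2/D}\ =\ \frac{\kappa_k\,\zeta(k-2)}{\sqrt{2D}}.
\]
Summing over the $\nu(D)$ terms of \eqref{eqn:cover} finishes the proof.
\end{proof}

\section{Pluricanonical forms}\label{sec:pluri}

In this section we prove Proposition \ref{criterion}.
Put $\Gamma=\Or(L)$, and let $F$ be the given cusp form of weight $n-a$.
For even $m>0$, let $V_m\subset M_{ma}(\Gamma)$ be the space of forms vanishing to order at least $m$ along $\RL$.
We show that $\dim V_m$ grows like $m^n$, and that $V_m$ embeds in $H^0(Y,mK_Y)$ for a smooth projective model $Y$ of $\FL$.

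\subsection{Dimension count}

This step follows \cite[Proposition 4.1]{GHS3}.
Let $\D_{r_1},\dots,\D_{r_h}$ represent the $\Gamma$-orbits of components of $\RL$.
The stabilizer $\Gamma_i$ of the vector $r_i$ is a subgroup of finite index in $\Or(r_i^{\perp}\cap L)$.
It contains $-1$, the restriction of $-\sigma_{r_i}$.
The stabilizer of $\D_{r_i}$ in $\Gamma/\pm1$ is isomorphic to $\Gamma_i$ and acts on $\D_{r_i}$ with kernel of order $2$.
Passing to a neat normal subgroup of $\Gamma$, we find
\[
\sum_i v(\Gamma_i)=2\,\delta(\RL)\,v(\Gamma).
\]

A form $G\in M_{ma}(\Gamma)$ is $\sigma_{r_i}$-invariant, so its order along $\D_{r_i}$ is even.
If this order is at least $2j$, then $G/(\,\cdot\,,r_i)^{2j}$ restricts to an element of $M_{ma+2j}(\Gamma_i)$,
which is zero exactly when the order is at least $2j+2$.
Therefore, by \eqref{eqn:HM},
\begin{align*}
\dim V_m&\geq\dim M_{ma}(\Gamma)-\sum_i\sum_{j=0}^{m/2-1}\dim M_{ma+2j}(\Gamma_i)\\
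&=\frac{v(\Gamma)}{n!}\Bigl(a^n-\delta(\RL)\bigl((a+1)^n-a^n\bigr)\Bigr)m^n+O(m^{n-1}).
\end{align*}
The coefficient of $m^n$ is positive by \eqref{eqn:criterion}.

\subsection{Extension to a smooth model}

We need the following part of \cite[Theorem 2.1]{GHS1}.

\begin{theorem}[{\cite[Corollaries 2.13, 2.16 and 2.31]{GHS1}}]\label{GHS}
Let $n\geq9$.
In codimension $1$, the map $\D_L\to\FL$ is ramified exactly along $\RL$, with index $2$.
There is a projective toroidal compactification $X$ of $\FL$ such that the complement $X^{\circ}$
of the fibres over the $0$-dimensional cusps has canonical singularities and no branch divisor in its boundary.
\end{theorem}

The gap in \cite{GHS1} that is repaired in the Appendix of \cite{Ma} concerns only $X\setminus X^{\circ}$.
We will not need to know that the singularities there are canonical.

Let $Y\to X$ be a projective resolution.
The canonical bundle of $\D_L$ is $\mathcal{O}(-n)\otimes\det$.
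So, writing $dZ$ for the flat volume form of a tube domain model, each $G\in V_m$ defines a meromorphic $m$-canonical form
\[
\eta=F^m\,G\,(dZ)^m
\]
on $Y$. The map $G\mapsto\eta$ is injective, and it remains to show that $\eta$ is holomorphic.

The form $\eta$ has no pole along the branch divisor, because $G$ vanishes to order $m$ along $\RL$.
It has no pole along the boundary divisors of $X^{\circ}$, where $dZ$ has a simple pole and $F$ vanishes.
By Theorem \ref{GHS}, it is holomorphic on the preimage of $X^{\circ}$.

Now let $E\subset Y$ be a prime divisor lying over a $0$-dimensional cusp $\C z$, where $z\in L$ is isotropic.
We use the tube domain model $(\omega,z)=1$.
Near the image of a general point of $E$, the space $X$ has the form $W/\Lambda$,
where $W$ is open in a toric variety and $\Lambda$ is a finite group induced by the stabilizer of $\C z$ in $\Gamma$ (\cite{AMRT}).
As $-1\in\Gamma$, each element of $\Lambda$ comes from an isometry fixing $z$.
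Such an isometry has trivial factor of automorphy and multiplies $dZ$ by $\pm1$.
Hence $F$, $G$ and $(dZ)^m$ descend separately to $W/\Lambda$.
By their Fourier expansions, $F$ and $G$ are holomorphic functions there, and $F$ vanishes on the boundary.
The order of a function along $E$ is an integer, so
\[
\ord_E F\geq1,\qquad \ord_E G\geq0.
\]

On the other hand, $dZ$ is a constant multiple of $d\log\chi_1\wedge\cdots\wedge d\log\chi_n$ for characters $\chi_i$ of the torus.
Take a prime divisor $E'$ above $E$ in the normalization of $Y$ in the covering $W\to W/\Lambda$,
and let $\mu$ be its ramification index.
A wedge product of logarithmic differentials of meromorphic functions has at most a simple pole along $E'$.
The Hurwitz formula then gives
\[
\mu\bigl(\ord_E(dZ)^m+m\bigr)=\ord_{E'}(dZ)^m+m\geq0.
\]
Thus $\ord_E\eta\geq m+0-m=0$.
This completes the proof of Proposition \ref{criterion}. \qed

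\section{Explicit bound}\label{sec:effective}

It remains to verify \eqref{eqn:criterion} for minimal $L$ with $n\geq40$, where $a=n-w$.

The function $\nu(D)/\sqrt{D}$ is multiplicative.
Its maximum on the powers of $p$ is $3/2$ for $p=2$, is $2/\sqrt3$ for $p=3$, and is $1$ for $p\geq5$.
Hence $\nu(D)/\sqrt{2D}\leq\sqrt{3/2}$.
As $\sqrt{3/2}\cdot\zeta(19)<1.23$, Theorem \ref{branch} gives $\delta(\RL)<1.23\,\kappa_{n/2+1}$.

We have $\kappa_{21}=(2\pi)^{21}/20!<0.024$.
By log-convexity of the Gamma function, $\Gamma(k+1/2)\geq\sqrt{k-1/2}\;\Gamma(k)$.
So $\kappa_{k+1/2}/\kappa_k\leq\sqrt{2\pi/20.5}<0.6$ for $k\geq21$, and
\[
\delta(\RL)<0.03\cdot0.6^{\,n-40}.
\]

If $n=40$, then $w=28$ and $a=12$.
Since $(13/12)^{40}<25$, the left-hand side of \eqref{eqn:criterion} is less than $0.75$.
If $n\geq41$, the integer $a\geq n/2-11$ is at least $10$.
Since $1.1^{40}<46$, the left-hand side is less than $0.03\cdot46\cdot0.66^{\,n-40}<0.92$.
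The proof of Theorem \ref{main} is complete.

\end{document}
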